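\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\usepackage[margin=24mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\V}{\mathcal V}
\newcommand{\En}{\mathcal E}
\newcommand{\MSE}{\operatorname{MSE}}
\newcommand{\smin}{s_{\min}}
\newcommand{\smax}{s_{\max}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title{Noise-Robust Recovery beyond Low-Degree Polynomials\\in the Spiked Wigner Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We prove that low-degree polynomials can give the wrong computational prediction for estimation in the spiked Wigner model, with an i.i.d.\ prior independent of the dimension $n$ and throughout an interval of signal-to-noise ratios. For every $\delta\in(0,1/2)$ we give an explicit symmetric prior of variance one. At every ratio $\lambda\in[\delta,1-\delta]$, an algorithm that is linear-time in the input size has asymptotic mean squared error at most $\delta$. In the same range, polynomials of degree $n^{1-\delta}$ have the trivial error $1-o(1)$. The algorithm achieves weak recovery at every $\lambda>0$, so the separation survives additional Gaussian noise of any constant variance. The lower bound covers all sums of functions of principal submatrices with $2n^{1-\delta}$ rows. Its proof combines a row-by-row change of measure with a stopping rule that compares the numbers of coordinates reached at successive amplitude scales. The prior has finite moments of every order below four and an infinite fourth moment. Both results persist under a truncation that makes every polynomial square-integrable.
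\end{abstract}

\section{Introduction}\label{sec:intro}
Low-degree polynomials are a standard proxy for efficient algorithms in high-dimensional statistics~\cite{Hopkins,KWB,Wein}. Schramm and Wein~\cite{SW} developed this approach for estimation. The resulting \emph{low-degree conjecture for estimation} is informal. It says that, in a symmetric problem that tolerates additional noise, polynomial-time algorithms cannot have smaller mean squared error than polynomials of polylogarithmic degree. The spiked Wigner model is its principal test case. There, under assumptions on the prior, polynomials fail below the spectral threshold~\cite{SohnWein} and do no better than approximate message passing (AMP)~\cite{MW,FJSW}.

The known exceptions to the heuristic are sensitive to noise, encode an algebraic code, or belong to quite different models (Section~\ref{sec:related}). This leaves a basic question. Can an efficient algorithm beat low-degree polynomials in the spiked Wigner model itself, for a fixed i.i.d.\ prior, in a way that survives additional noise? We show that it can, and that the polynomials may have nearly linear degree.

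Our prior has coordinates at all amplitude scales. One large coordinate can be read from the data, and knowledge of each scale reveals the next smaller one. An algorithm passes through all the scales in $O(\log n)$ rounds. A polynomial must enlarge its degree by a growing factor at every scale, and it runs out of degree first. Most of the paper makes this last statement precise.

\subsection{Main results}\label{sec:main}
Let $X_1,\dots,X_n$ be i.i.d.\ with mean zero and variance one, and fix $\lambda>0$. We observe the symmetric matrix
\begin{equation}\label{eq:model}
 Y_{ij}=\sqrt{\lambda/n}\,X_iX_j+Z_{ij}\qquad(1\le i\le j\le n),
\end{equation}
where the $Z_{ij}$ are independent standard Gaussians, independent of $X$. A symmetric prior determines the spike only up to sign, so the error of an estimator $f$ is
\[
 \MSE(f)=\E\bigl(f(Y)-X_1X_2\bigr)^2.
\]
The zero estimator has error one. The leading eigenvector of $Y$ is informative exactly when $\lambda>1$~\cite{BGN}.

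Fix $\delta\in(0,1/2)$, put $\beta=\delta/20$, and let $\smin\ge e^2$. Draw a \emph{label} $\alpha\ge\smin$ with tail
\begin{equation}\label{eq:label}
 \Prob(\alpha>s)=r(s):=\frac{A(\log s)^{1+\beta}}{s^2}\quad(s\ge\smin),
 \qquad A=\frac{\smin^2}{(\log\smin)^{1+\beta}}.
\end{equation}
Given $\alpha$, let $\sigma$ equal each of $+1$ and $-1$ with probability $1/(2\alpha^2)$, and let it be zero otherwise. The prior $\pi$ is the law of $\alpha\sigma$. It is symmetric, has variance one, and has a tail of order $(\log s)^{1+\beta}/s^4$.

Let $\V_m$ be the space of finite sums of square-integrable functions, each depending on one principal submatrix $Y_{S\times S}$ with $|S|\le m$. A monomial of degree $D$ involves at most $2D$ indices.

\begin{theorem}[Recovery at every signal-to-noise ratio]\label{thm:alg}
Let the prior be $\pi$, with $\smin$ sufficiently large in terms of $\delta$. For every $\lambda>0$ there are $c>0$ and an estimator $f_n$, computable in $O(n^2)$ operations, with $\limsup_n\MSE(f_n)\le1-c$. For $\lambda\ge\delta$ one can achieve $\limsup_n\MSE(f_n)\le\delta$.
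\end{theorem}

\begin{theorem}[Failure of polynomials of nearly linear degree]\label{thm:low}
Let the prior be $\pi$, with $\smin^2>1/\delta$. For every $0<\lambda\le1-\delta$ and $m=\lfloor2n^{1-\delta}\rfloor$,
\[
 \lim_{n\to\infty}\ \inf_{f\in\V_m}\MSE(f)=1.
\]
\end{theorem}

Both theorems also hold in the \emph{truncated model}, in which every coordinate with $|X_i|>n^{1/4}\log n$ is replaced by zero. We prove the two versions together. With high probability truncation changes no coordinate. After truncation every polynomial is square-integrable, so $\V_m$ contains all polynomials of degree at most $n^{1-\delta}$. Thus their failure is not caused by infinite variances. Nor can it be repaired by transforming individual entries, since $\V_m$ allows arbitrary transformations.

Adding independent Gaussian noise of constant variance and rescaling only lowers $\lambda$. Theorem~\ref{thm:alg} still applies afterward. For this prior, therefore, polynomials predict a threshold of at least $1-\delta$ for weak recovery, while the threshold for efficient algorithms is zero.

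\subsection{An outline of the proof}\label{sec:outline}
Steps 1--4 give the lower bound, and Step 5 gives the algorithm. Table~\ref{tab:roadmap} locates each step.

\noindent\textbf{1. Conditioning on the labels.}
We give the estimator all the labels and the values of the largest coordinates. It then suffices to find a random variable $G$ of small norm that has the same correlation as $X_1X_2$ with every $f\in\V_m$.

\noindent\textbf{2. Exploration of rows.}
A factor $\sigma_v$ can be traded for the event $\sigma_v=0$, multiplied by a likelihood ratio for row $v$. The Hermite expansion of that ratio introduces new factors $\sigma_u$, which can be traded in turn. The resulting terms are orthogonal. A term that involves too many indices is invisible to $\V_m$.

\noindent\textbf{3. Stopping between scales.}
The estimate below cannot control the full expansion, because large coordinates really do carry information. We therefore explore in stages, admitting larger labels at each stage. We stop as soon as the number of indices reached at the next scale is at most $\sqrt{\log n}$ times the number at the current scale. A term that keeps growing faster soon becomes invisible.

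\noindent\textbf{4. Bounding the stopped terms.}
The stopping condition lets us discount the next scale and charge the discount to the current one. The charge is $n^{o(1)}$ per index, and the current scale is polynomially sparse, so it absorbs the charge. The discounted exploration is subcritical.

\noindent\textbf{5. Growth of the support.}
The algorithm starts at the largest diagonal entry and applies power iteration, doubling the permitted support in each round. At every size $k$ that it uses, the energy of the $k$ largest coordinates dominates the noise on all submatrices of comparable size.

\begin{table}[tb]
\centering\small
\caption{The steps of the argument and the statements that implement them.}\label{tab:roadmap}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{.19\linewidth}>{\raggedright\arraybackslash}p{.50\linewidth}>{\raggedright\arraybackslash}p{.23\linewidth}@{}}
\toprule
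Step & Conclusion & Location\\\midrule
1. Labels & A small conditional certificate implies trivial error & Section~\ref{sec:prelim}\\
2. Exploration & Correlations with the target have an orthogonal expansion & Lemmas~\ref{lem:identity}, \ref{lem:large}\\
3. Stopping & Every visible term stops within $O(\log n/\log\log n)$ stages & Lemma~\ref{lem:stop}\\
4. Norm bound & The stopped terms have polynomially small total weight & Section~\ref{sec:norm}\\
5. Support growth & One coordinate initiates recovery of the spike & Section~\ref{sec:alg}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Relation to previous work}\label{sec:related}
The paper makes two contributions.
\begin{enumerate}
\item Theorems~\ref{thm:alg} and~\ref{thm:low} separate efficient estimation from polynomials in the spiked Wigner model with a fixed prior. We know of no earlier separation in this model that is robust to noise.
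\item The stopping rule of Section~\ref{sec:stop} proves a lower bound at degree $n^{1-\delta}$ even though message passing with $O(\log n)$ rounds succeeds.
\end{enumerate}

The closest precedent is reconstruction on trees. Koehler and Mossel~\cite{KM} found tree models in which a noise-tolerant recursive algorithm beats polynomials of large degree. Huang and Mossel~\cite{HM} proved low-degree bounds for general broadcast chains below the Kesten--Stigum threshold. In those models the tree is part of the input. In~\eqref{eq:model} the coordinates are exchangeable and every pair interacts.

Other exceptions use lattice reduction, which needs very small noise~\cite{ZSWB}, or codes without permutation symmetry~\cite{HW}. For detection, Buhai, Hsieh, Jain and Kothari~\cite{BHJK} constructed symmetric, noise-tolerant examples that fool degree $n^{\Omega(1)}$ and have quasi-polynomial algorithms. Mao~\cite{Mao} obtained a polynomial-time example against superlogarithmic degree. These are purpose-built algebraic distributions. Jia and Vijayaraghavan~\cite{JV} showed that the low-degree method also mispredicts robust subspace recovery.

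Our lower bound uses the dual certificates in the underlying independent variables introduced by Sohn and Wein~\cite{SohnWein}. Fu, Jones, Sohn and Wein~\cite{FJSW} organize such a certificate by exploration histories to prove optimality of AMP against degree $o(n)$. Their work also points to noise robustness as a condition for trusting the low-degree prediction. We use an expansion of this general kind, with an adaptive stop. Our algorithm starts from an exceptional coordinate and uses a growing number of rounds, so it is not bounded-iteration AMP. The space $\V_m$ is a variant of Kunisky's functions of low coordinate degree~\cite{Kunisky}.

The algorithmic ingredients are known. Truncated power iteration is due to Yuan and Zhang~\cite{YZ}, and growing an estimate from one large coordinate appears in sparse phase retrieval~\cite{WR}. Successive recovery across geometric amplitude scales is the principle of power allocation for superposition codes~\cite{JB}. All the estimates that we need are proved below, apart from standard concentration inequalities.

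\section{Preliminaries and a conditional criterion}\label{sec:prelim}
This section carries out Step 1. Sections~\ref{sec:prelim}--\ref{sec:norm} use the hypotheses of Theorem~\ref{thm:low}, so that $\lambda<1-\smin^{-2}$. Throughout, $n$ is large, and implicit constants may depend on $\delta$, $\smin$ and $\lambda$. Write
\begin{equation}\label{eq:scaled}
 X_v=\alpha_v\sigma_v,\qquad p_v=\alpha_v^{-2},\qquad
 a_v=(\lambda/n)^{1/4}\alpha_v,\qquad x=(\lambda/n)^{1/4}X.
\end{equation}
Thus $Y=xx^{\mathsf T}+Z$, and $p_v$ is the conditional probability that $\sigma_v\ne0$.

\begin{definition}[Scales and bands]\label{def:scales}
Set
\[
 b=(\log n)^{\beta},\quad g=\sqrt{\log n},\quad
 T_*=\Bigl\lceil\frac{\log n}{\log g}\Bigr\rceil,\quad
 s_t=n^\beta b^t,\quad \smax=s_{T_*+2},\quad M=A(\log n)^{1+\beta}.
\]
For $t\ge0$, \emph{band} $t$ is $B_t=\{v:s_{t-1}<\alpha_v\le s_t\}$. The \emph{revealed set} is $H=\{v:\alpha_v>\smax\}$.
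\end{definition}

These choices give
\begin{equation}\label{eq:sizes}
 \smax=n^{3\beta+o(1)},\qquad b^{2g}=n^{o(1)},\qquad
 r(s)\le M/s^2\quad(\smin\le s\le n).
\end{equation}
Let $\E_*$ denote expectation conditional on all the labels and on $(X_v)_{v\in H}$. Under $\E_*$, the variables $(\sigma_v)_{v\notin H}$ and $Z$ are independent. Since $\smax<n^{1/4}$, truncation affects only the revealed values.

\begin{definition}[Typical labels]\label{def:typical}
The conditioning data are \emph{typical} if $\alpha_1,\alpha_2\le n^{\beta/2}$ and
\begin{align}
 \#\{v:\alpha_v>s\}&\le2nM/s^2
 \qquad\text{for }s\in\{n^{\beta/2},s_0,\dots,s_{T_*+1}\},\label{eq:counts}\\
 \sum_{v\in H}X_v^2&\le nM/s_{T_*+1}^2.\label{eq:revealed}
\end{align}
\end{definition}

The data are typical with probability $1-o(1)$. For~\eqref{eq:counts}, apply Chernoff's inequality: each count is binomial with mean at most $nM/s^2$, and $nM/s^2\ge\sqrt n$. For~\eqref{eq:revealed}, the left side has mean at most $nr(\smax)\le nM/\smax^2$. Markov's inequality bounds the failure probability by $b^{-2}$.

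\begin{theorem}[Certificate for typical labels]\label{thm:cert}
For typical data there is a random variable $G$ such that
\[
 \E_*[fX_1X_2]=\E_*[fG]\quad(f\in\V_m),\qquad \E_*G^2\le n^{-4\beta+o(1)}.
\]
The second bound is uniform over typical data.
\end{theorem}

Sections~\ref{sec:explore} and~\ref{sec:norm} construct $G$ and bound its norm.

\begin{proof}[Proof of Theorem~\ref{thm:low} from Theorem~\ref{thm:cert}]
Let $\mathcal T$ be the typical event. For $f\in\V_m$, the Cauchy--Schwarz inequality gives
\[
 |\E[fX_1X_2]|\le(\E f^2)^{1/2}
 \Bigl(\bigl(\E[X_1^2X_2^2\mathbf1_{\mathcal T^c}]\bigr)^{1/2}+n^{-2\beta+o(1)}\Bigr).
\]
The untruncated variable $X_1^2X_2^2$ is integrable, and its law does not depend on $n$. The expression in parentheses is therefore $o(1)$ in both models. Expanding the square gives $\MSE(f)\ge\E[X_1^2X_2^2]-o(1)=1-o(1)$, uniformly in $f$. The zero estimator gives the matching upper bound.
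\end{proof}

\section{An exploration identity and a stopping rule}\label{sec:explore}
Fix typical data. Steps 2 and 3 rewrite the correlation of an estimator with $\sigma_1\sigma_2$. We regard indices as vertices and entries of $Z$ as edges, including loops.

\subsection{The exploration identity}\label{sec:identity}
Let $h_j$ be the orthonormal Hermite polynomials, so that
\begin{equation}\label{eq:hermite}
 e^{tz-t^2/2}=\sum_{j\ge0}\frac{t^j}{\sqrt{j!}}\,h_j(z).
\end{equation}

\begin{definition}[Histories and their terms]\label{def:history}
A \emph{history} $\eta$ consists of a list of \emph{explored} vertices outside $H$ and a multiplicity $j_e\ge0$ for each edge. The initial history $\eta_0$ has an empty list and zero multiplicities.

For $u\notin H$, let $d_u$ be the total multiplicity at $u$, increased by one if $u\in\{1,2\}$. Call $u$ \emph{marked} if $d_u\ge1$. Call it \emph{open} if it is unexplored and $d_u=1$.

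To \emph{explore} an open vertex $v$, append it to the list and choose $j_{vu}\ge0$ for $u=v$ and for every unexplored $u$, including those in $H$. We require $\sum_{u\ne v}j_{vu}$ to be odd. Each such choice is a \emph{child} of $\eta$. All histories arise from $\eta_0$ in this way.

For an edge assigned while exploring $v$, put $c_{vu}=a_va_u$ if $u\notin H$, and $c_{vu}=a_vx_u$ if $u\in H$. The \emph{term} of $\eta$ is
\begin{equation}\label{eq:term}
 G_\eta=\prod_{v\text{ explored}}\frac{p_v}{1-p_v}\mathbf1_{\{\sigma_v=0\}}
 \prod_{\substack{u\text{ marked,}\\\text{unexplored}}}\sigma_u^{d_u}
 \prod_{e:\,j_e>0}\frac{c_e^{j_e}}{\sqrt{j_e!}}\,h_{j_e}(Z_e).
\end{equation}
\end{definition}

In particular, $G_{\eta_0}=\sigma_1\sigma_2$. By independence, the squared norm of a term is
\begin{equation}\label{eq:weight}
 W(\eta):=\E_*G_\eta^2=
 \prod_{v\text{ explored}}\frac{p_v^2}{1-p_v}
 \prod_{\substack{u\text{ marked,}\\\text{unexplored}}}p_u
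 \prod_{e:\,j_e>0}\frac{c_e^{2j_e}}{j_e!}.
\end{equation}
Terms with different multiplicities are orthogonal, as one sees by first integrating over $Z$.

\begin{lemma}[Exploration identity]\label{lem:identity}
Let $v$ be open in $\eta$. For every $f(Y)$ with $\E_*f^2<\infty$,
\[
 \E_*[fG_\eta]=\sum_{\eta'}\E_*[fG_{\eta'}],
\]
where the sum is over the children obtained by exploring $v$.
\end{lemma}
\begin{proof}
Write $G_\eta=\sigma_vF$. The factor $F$ involves neither $\sigma_v$ nor any $Z_{vu}$ with $u$ unexplored. Where $F\ne0$, every explored vertex $w$ has $x_w=0$, so $Y_{vw}=Z_{vw}$ regardless of $\sigma_v$.

Condition on the other signs and on the noise outside the edges from $v$ to unexplored vertices. Changing $\sigma_v$ from $0$ to $\pm1$ shifts $Y_{vv}$ by $a_v^2$. It shifts $Y_{vu}$ by $\pm a_vx_u$ for each unexplored $u\ne v$. When $\sigma_v=0$, these entries equal the corresponding entries of $Z$. The likelihood ratios of the two shifts are
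\[
 L_\pm=e^{a_v^2Z_{vv}-a_v^4/2}
 \prod_{\substack{u\ne v\\\text{unexplored}}}e^{\pm a_vx_uZ_{vu}-a_v^2x_u^2/2}.
\]
The values $\sigma_v=\pm1$ each have probability $p_v/2$. Hence
\[
 \E_*[f\sigma_vF]=\frac{p_v}{1-p_v}\,
 \E_*\Bigl[fF\,\mathbf1_{\{\sigma_v=0\}}\frac{L_+-L_-}{2}\Bigr].
\]
Expand each exponential by~\eqref{eq:hermite}; the expansion converges in $L^2$. The difference retains exactly the terms with odd total multiplicity off the loop. Substituting $x_u=a_u\sigma_u$ for $u\notin H$ gives the terms~\eqref{eq:term} of the children.
\end{proof}

\begin{lemma}[Large histories are invisible]\label{lem:large}
If $\eta$ has more than $m+2$ marked vertices, then $\E_*[fG_\eta]=0$ for every $f\in\V_m$.
\end{lemma}
\begin{proof}
By linearity, suppose that $f$ depends only on $Y_{S\times S}$, with $|S|\le m$. Some marked vertex lies outside $S\cup\{1,2\}$. It is incident to an edge $e$ with $j_e\ge1$. In the product $fG_\eta$, the variable $Z_e$ occurs only in the mean-zero factor $h_{j_e}(Z_e)$.
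\end{proof}

\subsection{Stopping between scales}\label{sec:stop}
The identity holds for any choice of open vertex, and we may stop applying it at any time. We use the following deterministic rule.

\begin{definition}[Staged exploration]\label{def:rule}
Start from $\eta_0$ in stage $0$. During stage $T$, repeatedly explore the open vertex of smallest index among those with label at most $s_T$. The stage ends when there is no such vertex. \emph{Discard} a history as soon as it has more than $m+2$ marked vertices.

Let $N_t$ be the current number of marked vertices in $B_t$. At the end of stage $T$, \emph{stop} if
\begin{equation}\label{eq:stop}
 N_{T+1}\le gN_T.
\end{equation}
Otherwise begin stage $T+1$. Let $\mathcal S_T$ be the set of histories that stop at the end of stage $T$.
\end{definition}

\begin{lemma}[Termination and orthogonality]\label{lem:stop}
Every branch of the exploration is discarded or stops by the end of stage $T_*$. The terms of distinct stopped histories are orthogonal.
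\end{lemma}
\begin{proof}
Each vertex is explored at most once, and marked vertices remain marked. If a history continues after stage $0$, then $N_1\ge1$. By induction, continuing after stage $T$ requires $N_{T+1}\ge g^T$. Since $g^{T_*}\ge n>m+2$, an undiscarded history cannot continue after stage $T_*$.

Two distinct stopped histories first differ in the multiplicities chosen while exploring the same vertex. Those multiplicities never change afterward, which proves orthogonality.
\end{proof}

The certificate will be
\begin{equation}\label{eq:certificate}
 G=\alpha_1\alpha_2\sum_{T=0}^{T_*}\ \sum_{\eta\in\mathcal S_T}G_\eta.
\end{equation}

\section{From the stopping rule to a norm bound}\label{sec:norm}
Step 4 bounds the total weight of $\mathcal S_T$ for each fixed $T\le T_*$. We attach to every history a value that dominates its weight if it belongs to $\mathcal S_T$. We then show that exploration cannot increase the total value.

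\subsection{Discounting the next band}\label{sec:discount}
Fix a constant $\vartheta$ with $\lambda/(1-\smin^{-2})<\vartheta<1$, and put
\begin{equation}\label{eq:Q}
 C=\frac{10}{1-\vartheta},\qquad Q=\frac{CM}{s_{T+1}^2}.
\end{equation}
Uniformly in $0\le T\le T_*$,
\begin{equation}\label{eq:Qbounds}
 \smax^{-2}\le Q\le n^{-2\beta+o(1)},\qquad
 s_T^2Q=CA(\log n)^{1-\beta}=o(\log n).
\end{equation}
For $u\notin H$, define
\[
 \omega_u=\begin{cases}b^{2g},&u\in B_T,\\ b^{-2},&u\in B_{T+1},\\1,&\text{otherwise,}\end{cases}
 \qquad
 y_u=\begin{cases}\vartheta Q\,e^{\alpha_u^2Q},&\alpha_u\le s_T,\\1,&\alpha_u>s_T.\end{cases}
\]
The \emph{value} of a history is
\begin{equation}\label{eq:value}
 V(\eta)=W(\eta)\prod_{u\text{ marked}}\omega_u\prod_{u\text{ open}}y_u.
\end{equation}
A history in $\mathcal S_T$ has no open vertex with label at most $s_T$. The stopping condition~\eqref{eq:stop} therefore gives
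\begin{equation}\label{eq:dominates}
 V(\eta)=W(\eta)\,b^{2(gN_T-N_{T+1})}\ge W(\eta)\qquad(\eta\in\mathcal S_T).
\end{equation}

\begin{lemma}[Average discounted weight]\label{lem:average}
Uniformly in $T$ and in the typical data,
\[
 \frac1n\sum_{u\notin H}\omega_uy_u+\frac1n\sum_{u\in H}X_u^2
 \le\Bigl(\vartheta+\frac5C+o(1)\Bigr)Q.
\]
\end{lemma}
\begin{proof}
Split the first sum according to the label.

If $\alpha_u\le n^{\beta/2}$, then $\omega_u=1$ and $\alpha_u^2Q\le n^{-\beta+o(1)}$. These vertices contribute at most $(\vartheta+o(1))Q$.

If $n^{\beta/2}<\alpha_u\le s_T$, then $\omega_uy_u\le n^{o(1)}Q$ by~\eqref{eq:sizes} and~\eqref{eq:Qbounds}. By~\eqref{eq:counts}, such vertices form a fraction at most $n^{-\beta+o(1)}$ of all vertices. They contribute $o(Q)$. This is where the charge $b^{2g}$ is absorbed.

Band $T+1$ contributes at most $b^{-2}\cdot2M/s_T^2=2Q/C$. Labels above $s_{T+1}$ contribute at most $2M/s_{T+1}^2=2Q/C$. Finally,~\eqref{eq:revealed} bounds the sum over $H$ by $Q/C$.
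\end{proof}

\subsection{One exploration step}\label{sec:step}
An edge from the explored vertex may lead to a new vertex, to one already marked, or to a revealed vertex. The degree bound controls the second possibility.

\begin{lemma}[The total value does not increase]\label{lem:step}
Suppose that $\eta$ has at most $m+2$ marked vertices and that $v$ is open, with $\alpha_v\le s_T$. Then the children obtained by exploring $v$ satisfy $\sum_{\eta'}V(\eta')\le V(\eta)$.
\end{lemma}
\begin{proof}
Exploring $v$ removes the factor $y_v$ from the value and changes the factor $p_v$ to $p_v^2/(1-p_v)$. Summing over the loop multiplicity gives $e^{a_v^4}=1+o(1)$. Each other unexplored vertex $u$ contributes a factor depending only on $j_{vu}$, equal to one when $j_{vu}=0$. Let $F_u$ be the sum of this factor over all $j_{vu}\ge0$. The parity condition excludes the choice in which all these multiplicities vanish. Consequently,
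\begin{equation}\label{eq:children}
 \sum_{\eta'}V(\eta')\le V(\eta)\,
 \frac{p_v\,e^{a_v^4}}{(1-p_v)\,y_v}\Bigl(\prod_uF_u-1\Bigr).
\end{equation}

For $u\notin H$, put $\kappa_u=a_v^2a_u^2=\lambda\alpha_v^2\alpha_u^2/n$. Then $\kappa_u\le\smax^4/n\le1$ and $p_u\kappa_u=\lambda\alpha_v^2/n$. There are three cases.
\begin{enumerate}
\item An unmarked vertex $u\notin H$ becomes open if $j_{vu}=1$. If $j_{vu}\ge2$, it becomes marked but not open. Thus
\[
 F_u-1=p_u\omega_u\bigl(\kappa_uy_u+e^{\kappa_u}-1-\kappa_u\bigr)
 \le\frac{\lambda\alpha_v^2}{n}\Bigl(\omega_uy_u+\frac{b^{2g}\smax^4}{n}\Bigr).
\]
\item If $u$ is already marked, a positive multiplicity may remove its factor $y_u$. Both $y_u$ and $1$ are at least $\vartheta Q$, so
\[
 F_u-1\le\frac{e^{\kappa_u}-1}{\vartheta Q}
 \le\frac{\lambda\alpha_v^2}{n}\cdot\frac{2\smax^2}{\vartheta Q}.
\]
\item If $u\in H$, then $F_u=\exp(a_v^2x_u^2)=\exp(\lambda\alpha_v^2X_u^2/n)$.
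\end{enumerate}
Apply $\log F_u\le F_u-1$ in the first two cases, and then use Lemma~\ref{lem:average} (average discounted weight):
\[
 \frac1{\lambda\alpha_v^2Q}\sum_u\log F_u
 \le\vartheta+\frac5C+o(1)+\frac{b^{2g}\smax^4}{nQ}
 +\frac{2(m+2)\smax^2}{\vartheta nQ^2}.
\]
Since $Q\ge\smax^{-2}$, the last two terms together are at most $m\,n^{-1+o(1)}\smax^6$. This is $n^{-2\beta+o(1)}$, because $m\le2n^{1-20\beta}$ and $\smax=n^{3\beta+o(1)}$. Also $\vartheta+5/C<1$. Hence $\prod_uF_u\le e^{\lambda\alpha_v^2Q}$ for large $n$.

Finally, $p_v\alpha_v^2=1$ and $e^t-1\le te^t$. The multiplier of $V(\eta)$ in~\eqref{eq:children} is therefore at most
\[
 (1+o(1))\,\frac{\lambda Q\,e^{\lambda\alpha_v^2Q}}{(1-\smin^{-2})\,\vartheta Q\,e^{\alpha_v^2Q}}\le1,
\]
by $\lambda<1$ and the choice of $\vartheta$.
\end{proof}

\subsection{Completion of the lower bound}\label{sec:lowcompletion}
\begin{proof}[Proof of Theorem~\ref{thm:cert}]
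Every exploration in stages $0,\dots,T$ satisfies the hypotheses of Lemma~\ref{lem:step}. Apply that lemma repeatedly, omitting histories that are discarded or that stop in an earlier stage. Values are nonnegative, and each branch has at most $n$ steps. With~\eqref{eq:dominates}, we obtain
\[
 \sum_{\eta\in\mathcal S_T}W(\eta)\le V(\eta_0)=p_1p_2y_1y_2\le4p_1p_2Q^2.
\]
Here we used $\alpha_1,\alpha_2\le n^{\beta/2}$, which gives $\omega_1=\omega_2=1$ and $y_1,y_2\le2Q$.

By Lemma~\ref{lem:stop} (termination and orthogonality), the series~\eqref{eq:certificate} is orthogonal. Since $\alpha_1^2\alpha_2^2p_1p_2=1$,
\[
 \E_*G^2\le(T_*+1)\,n^{-4\beta+o(1)}=n^{-4\beta+o(1)}.
\]
In particular, the series and all its subseries converge in $L^2$.

For $f\in\V_m$, the correlation $\E_*[fG_\eta]$ at any node of the exploration equals the sum of the correlations of its stopped descendants. This follows by induction backward from the leaves. Lemma~\ref{lem:large} handles discarded leaves, and Lemma~\ref{lem:identity} handles each exploration. At $\eta_0$ it gives $\E_*[fX_1X_2]=\E_*[fG]$.
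\end{proof}

\begin{remark}[The two uses of the degree bound]
The bound on the number of marked vertices limits the weight of edges that return to such vertices. It also forces the stopping condition to occur before the exploration reaches the scale of $H$. The second use is what distinguishes a polynomial from an iterative algorithm.
\end{remark}

\section{Recovery by a growing support}\label{sec:alg}
We now carry out Step 5, for arbitrary $\lambda>0$. Let $\En(k)$ be the sum of the $k$ largest values of $x_i^2$. It is nondecreasing and satisfies $\En(2k)\le2\En(k)$.

\subsection{The algorithm and one doubling step}\label{sec:doubling}
Let $u^{(1)}$ be the coordinate vector of the largest diagonal entry of $Y$. For $k=1,2,4,\dots,K/2$, compute $Yu^{(k)}$, retain its $2k$ entries of largest absolute value, and normalize the result to obtain the unit vector $u^{(2k)}$. Break ties uniformly at random. The final size $K\le n/2$ is a power of two chosen in Section~\ref{sec:algcompletion}. Multiplication by $u^{(k)}$ costs $O(nk)$ operations, so the total cost is $O(n^2)$.

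There is an absolute constant $C_0$ such that, with probability $1-o(1)$,
\begin{equation}\label{eq:noise}
 \norm{Z_{S\times S}}_{\mathrm{op}}\le\nu(|S|)\quad\text{for all nonempty }S,
 \qquad \nu(k):=C_0\sqrt{k\log(en/k)}.
\end{equation}
Indeed, for $|S|=k$ the norm exceeds an absolute multiple of $\sqrt k+t$ with probability at most $4e^{-t^2}$~\cite[Section 4.4]{Vershynin}. Take $t^2=3k\log(en/k)$ and sum over $k$ and the at most $(en/k)^k$ sets of each size. The function $\nu$ is increasing on $[1,n]$.

\begin{lemma}[Support doubling]\label{lem:doubling}
Let $0<\eps\le1/12$. Suppose that~\eqref{eq:noise} holds and that $\nu(2k)\le\eps\En(k)$ for every power of two $k\le K$. Then, for all these $k$,
\[
 |\ip{x}{u^{(k)}}|\ge(1-6\eps)\sqrt{\En(k)}.
\]
\end{lemma}
\begin{proof}
The first selected index $i$ satisfies $x_i^2\ge\En(1)-2\nu(1)\ge(1-2\eps)\En(1)$. This proves the case $k=1$.

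Suppose that the claim holds at $k<K$. Put $u=u^{(k)}$, $c=\ip xu$ and $R=\sqrt{\En(2k)}$. Then $|c|\ge\frac12\sqrt{\En(k)}\ge R/3$. Let $w=Yu/c=x+Zu/c$. For every set $S$ of size $2k$, apply~\eqref{eq:noise} to the union of $S$ and the support of $u$:
\[
 \norm{w_S-x_S}_2\le\frac{\nu(4k)}{|c|}\le3\eps R.
\]
Let $S$ be the set retained by the algorithm, and let $S^*$ index the $2k$ largest values of $x_i^2$. Then $\norm{w_S}_2\ge\norm{w_{S^*}}_2\ge(1-3\eps)R$. Since $u^{(2k)}=\pm w_S/\norm{w_S}_2$,
\[
 |\ip x{u^{(2k)}}|\ge\norm{w_S}_2-\norm{w_S-x_S}_2\ge(1-6\eps)R.\qedhere
\]
\end{proof}

The noise bound holds for all supports at once, so reusing $Y$ in successive rounds causes no difficulty.

\subsection{The energy profile of the prior}\label{sec:energy}
Write $q(s)=\Prob(|X_1|>s)$ for the untruncated prior, and put $p_0=q(\smin)\le\smin^{-2}$. For $s\ge\smin\ge e^2$, the derivative of $\log r(s)$ with respect to $\log s$ is at most $-1$. Thus $r(2s)\le r(s)/2$. Using $q(s)=\E[\alpha^{-2};\alpha>s]$, we obtain
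\begin{equation}\label{eq:tail}
 \frac1{s^4}\le\frac{A(\log s)^{1+\beta}}{8s^4}\le q(s)\le\frac{A(\log s)^{1+\beta}}{s^4}.
\end{equation}
In particular, $nq(n^{1/4}\log n)\to0$. Statements that hold with probability $1-o(1)$ therefore transfer to the truncated model.

Put $\ell=\log\log n$. For $k\le p_0n/3$, define $\tau_k\ge\smin$ by $nq(\tau_k)=2k+\ell$.

\begin{lemma}[Energy exceeds the restricted noise]\label{lem:energy}
There is an absolute constant $c_0>0$ such that, with probability $1-o(1)$,
\begin{equation}\label{eq:ratio}
 \frac{\En(k)^2}{\nu(2k)^2}\ge c_0\lambda A(\log\tau_k)^\beta
 \qquad(\ell\le k\le p_0n/3).
\end{equation}
On the same event, this ratio tends to infinity uniformly over $1\le k<\ell$.
\end{lemma}
\begin{proof}
By Chernoff's inequality, the probability that fewer than $k$ coordinates satisfy $|X_i|>\tau_k$ is at most $e^{-(2k+\ell)/8}$. These probabilities have sum $o(1)$. Outside the exceptional event,~\eqref{eq:tail} gives
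\[
 \En(k)^2\ge\frac{\lambda k^2\tau_k^4}{n}
 \ge\frac{\lambda A\,k^2(\log\tau_k)^{1+\beta}}{8(2k+\ell)},
 \qquad \log\frac{n}{2k+\ell}\le4\log\tau_k.
\]
If $k\ge\ell$, then $2k+\ell\le3k$ and $\log(en/(2k))\le5\log\tau_k$. This proves~\eqref{eq:ratio} with $c_0=1/(240C_0^2)$.

If $k<\ell$, then $\log\tau_k\ge(\log n)/5$ for large $n$. The ratio is at least a positive constant times $(\log n)^\beta/\ell$, which tends to infinity.
\end{proof}

\subsection{Completion of the recovery theorem}\label{sec:algcompletion}
\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Write $u=u^{(K)}$ and estimate $X_iX_j$ by $\gamma nu_iu_j$, where $\gamma>0$ is a constant. The pairs $(X_i,u_i)$ are exchangeable. Moreover,
\[
 \E\sum_iX_i^2u_i^2\le\E\max_iX_i^2=o(n),
\]
because the prior has finite variance. Averaging the error over distinct pairs of indices gives
\begin{equation}\label{eq:mse}
 \MSE(\gamma nu_1u_2)\le1-2\gamma\,\frac{\E\ip Xu^2}{n}+\gamma^2+o(1).
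\end{equation}

First let $\lambda>0$ be arbitrary. We have $\tau_k\to\infty$ as $n\to\infty$ and $k/n\to0$. By Lemma~\ref{lem:energy}, there is a constant $\rho\in(0,p_0/3]$ such that, with high probability, $\nu(2k)\le\En(k)/12$ for all $k\le\rho n$. Let $K$ be the largest power of two not exceeding $\rho n$. With high probability at least $K$ coordinates have $|X_i|\ge\smin$. Lemma~\ref{lem:doubling} (support doubling) then gives
\[
 \ip Xu^2\ge K\smin^2/4\ge\rho n\smin^2/8.
\]
Taking $\gamma=\rho\smin^2/8$ in~\eqref{eq:mse} bounds the error by $1-\gamma^2+o(1)$.

Now let $\lambda\ge\delta$ and $\eps=\delta/24$. Let $K$ be the least power of two with $K\ge2p_0n$. Then $K<4p_0n\le n/2$. For $\ell\le k\le p_0n/3$, the ratio in~\eqref{eq:ratio} is at least $c_0\delta\smin^2/\log\smin$. For a power of two $k$ with $p_0n/3<k\le K$, compare with $k/16$, using
\[
 \En(k)\ge\En(k/16),\qquad \nu(2k)\le4\nu(k/8).
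\]
The lower bound on the ratio loses at most a factor $16$. Choose $\smin$ so large that
\[
 \frac{c_0\delta\smin^2}{16\log\smin}\ge\eps^{-2}.
\]
The hypotheses of Lemma~\ref{lem:doubling} now hold with high probability. Also with high probability, $X$ has at most $K$ nonzero coordinates and $\norm X_2^2=(1+o(1))n$. Hence $\ip Xu^2\ge((1-6\eps)^2-o(1))n$ with high probability. With $\gamma=1$, inequality~\eqref{eq:mse} gives error at most $24\eps+o(1)=\delta+o(1)$.
\end{proof}

\section{Discussion}\label{sec:discussion}
Exchangeability, a fixed product prior, Gaussian noise and tolerance of further noise do not together guarantee that polynomials predict efficient estimation. In our example, the information needed for recovery is available one amplitude scale at a time. Truncated power iteration reuses what it has found. A polynomial, even one of degree $n^{1-\delta}$, cannot carry that information across enough scales.

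The scope of the result is limited in three ways. First, the prior has an infinite fourth moment, and we make no claim against the conjecture for bounded or sub-Gaussian fixed priors. Second, the result concerns estimation. The largest diagonal entry already detects the spike, so this model does not address the detection conjecture. Third, robustness here refers to added independent noise. We do not analyze an adversary who removes the largest coordinates. Whether a robust separation exists for a fixed prior with finite fourth moment remains open.

\end{document}
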